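\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\K}{\ensuremath{\overline{\mathrm K}}}
\newcommand{\DK}{\ensuremath{\overline{\mathrm{DK}}}}
\newcommand{\MGA}{\ensuremath{\mathrm{MGA}}}
\newcommand{\GF}{\ensuremath{\mathrm{GF}}}
\newcommand{\TGF}{\ensuremath{\mathrm{TGF}}}
\newcommand{\AF}{\ensuremath{\mathrm{AF}}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tp}{\mathrm{tp}}
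\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\tower}{\mathrm{tower}}
\newcommand{\Qfr}{\mathrm Q}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\renewcommand{\phi}{\varphi}

\title{One decidable fragment containing Maslov's class \K,\\ the guarded fragment and the adjacent fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maslov's class \K, the guarded fragment and the fluted fragment are pairwise incomparable decidable fragments of First-Order Logic, and conjunctions of sentences from any two of them have undecidable satisfiability. We show that a single decidable logic nevertheless contains all three. In our fragment \MGA, the quantifiers of \K, of the triguarded fragment and of the adjacent fragment can be nested in one sentence, provided that each relation symbol of arity at least three is declared to be of one of three kinds. We prove that \MGA{} has the finite model property, even in the presence of any number of nested equivalence relations, and that its satisfiability problem is \textsc{Tower}-complete. It follows that the three fragments can share all their unary and binary symbols, whereas one shared ternary symbol makes any two of them undecidable.
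\end{abstract}

\section{Introduction}

Three ideas account for many of the expressive decidable fragments of First-Order Logic with relations of arbitrary arity. One may restrict the sequence of quantifiers binding the variables of each atom. This leads to Maslov's class \K{} \cite{Mas71,HS99}, which embeds the monadic, Ackermann and G\"odel classes. One may relativise quantifiers by atoms, which leads to the guarded fragment \GF{} \cite{ABN98,Gra99} and the triguarded fragment \TGF{} \cite{RS18}. Finally, one may restrict the order of the arguments in atoms, which leads to the fluted fragment \cite{PST19} and the adjacent fragment \AF{} \cite{BKP}. Without equality, each of \K, \TGF{} and \AF{} embeds two-variable logic, and hence the standard modal and description logics. The three families are pairwise incomparable; see the survey \cite{HSG04} and the discussion in \cite{Fiu26c}.

Each family is by now well understood in isolation. Fiuk, Kiero\'nski and Michielini \cite{FKM24} proved that \K{} has the exponential-sized model property. Fiuk \cite{Fiu26c} then simplified their proof and showed that the finite model property survives the addition of one equivalence relation. The finite model property is also known for \TGF{} \cite{KR21,Fiu26a} and for \AF{} \cite{BKP}.

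This leaves the question whether the three ways of quantifying can be used \emph{together}. To our knowledge, no decidable logic studied so far contains even two of \K, \GF{} and the fluted fragment. There is a clear obstacle. The sentence $\forall x,y,z.\,T(x,y,z)$ is both fluted and in \K, and it turns $T$ into a guard for every triple, so that \GF{} can state any universal property of three variables.

\head{Our contribution.}
We define a fragment \MGA{} (for Maslov, guarded, adjacent) that gets around this obstacle. Each relation symbol is declared to be \emph{plain}, a \emph{guard} or \emph{linear}, and the declaration matters only for atoms with three or more variables. Subformulas with at most two free variables can be passed between the three styles of quantification. Below a guard, atoms of all kinds may be used without any restriction. The fragment is closed under conjunction, and it contains \K{} (in prenex form), \TGF{} and \AF{} syntactically. It also has distinguished symbols $E_1,\dots,E_d$, for any $d\ge0$, which must be interpreted as equivalence relations with $E_1\subseteq\dots\subseteq E_d$.

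\begin{theorem}\label{t:main}
Every satisfiable sentence $\phi$ of \MGA{} has a finite model of size at most $\tower(O(|\phi|))$. The satisfiability problem for \MGA{} is \textsc{Tower}-complete.

For linear-free sentences without equivalences the bound is $2^{2^{O(|\phi|\cdot\log|\phi|)}}$. Satisfiability is then $2$-\textsc{NExpTime}-complete, and it is \textsc{NExpTime}-complete under any fixed bound $r\ge2$ on arities.
\end{theorem}

The finite model property of \K, of \K{} with an equivalence, of \TGF{} and of equality-free \AF{} are special cases, and one construction proves them all. We are not aware of earlier proofs for \K{} with several nested equivalences, or for \TGF{} or \AF{} with nested equivalences. The theorem also tells us exactly how large an arity the three fragments can share. Here \DK{} is the class of conjunctions of \K-sentences.

\begin{corollary}\label{c:share}
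Consider conjunctions $\phi_1\wedge\phi_2\wedge\phi_3$ with $\phi_1\in\DK$, $\phi_2\in\TGF$ and $\phi_3\in\AF$. If no symbol of arity at least three occurs in two of the conjuncts, then the finite model property holds and satisfiability is decidable. If any two of the conjuncts may share one ternary symbol, then satisfiability is undecidable.
\end{corollary}

The paper is organised as follows. In Section~\ref{s:background}, we recall the three fragments and two facts about words. In Section~\ref{s:mga}, we define \MGA. In Section~\ref{s:annot}, we annotate a given model and build a finite domain from it. In Section~\ref{s:model}, we define relations on this domain by a random process. In Section~\ref{s:correct}, we verify that the result is a model, which proves Theorem~\ref{t:main}. In Section~\ref{s:undec}, we prove the negative half of Corollary~\ref{c:share}. In Section~\ref{s:appl}, we add the guarded negation and clique-guarded fragments, with equality, as a further layer. In Section~\ref{s:notes}, we discuss the origins of our tools and what remains open.

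\section{Technical background}\label{s:background}

Signatures consist of relation symbols and a set $\Cons$ of constants. Equality is not allowed, except in Section~\ref{s:appl}. Formulas are in negation normal form, and $\alpha\to\psi$ abbreviates $\neg\alpha\vee\psi$. We rename bound variables so that distinct quantifiers bind distinct variables.

\head{Naming conventions.}
Structures are denoted by Fraktur letters and their domains by the matching Roman letters. We write $[k]$ for $\{1,\dots,k\}$ and $\var(\alpha)$ for the set of variables of an atom $\alpha$. We treat tuples as sets or as words when convenient.

\head{Measuring size.}
The size $|\phi|$ counts occurrences of symbols in $\phi$. We put $\tower(0)=1$ and $\tower(k+1)=2^{\tower(k)}$.

\subsection{Walks on words}

A \emph{walk} on $[\ell]$ is a function $f\colon[r]\to[\ell]$ with $|f(i+1)-f(i)|\le1$ for all $i<r$. For a word $w=w_1\cdots w_\ell$, we write $w\circ f$ for the word $w_{f(1)}\cdots w_{f(r)}$. If $f$ is surjective, then $w$ \emph{generates} $w\circ f$. A word is \emph{primitive} if no shorter word generates it. A palindrome of length at least two is generated by its first half, so it is not primitive. We use the following results of Pratt-Hartmann \cite{PH24}, which also underlie \cite{BKP}.

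\begin{fact}\label{f:words}
\begin{enumerate}[label=(\roman*),nosep]
\item Every non-empty word is generated by a primitive word, which is unique up to reversal.
\item Let $w$ be primitive of length $\ell$. Let $\approx$ be the least equivalence relation on $[\ell]$ containing every pair $(p,q)$ for which $w_p\cdots w_q$ is a palindrome. If $f,g$ are surjective walks with $w\circ f=w\circ g$, then $f(i)\approx g(i)$ for all $i$.
\end{enumerate}
\end{fact}

\subsection{The fragments \K, \TGF{} and \AF}

\head{Maslov's class.}
As in \cite{FKM24}, we take \K-sentences in prenex form $\forall\bar x.\,\Qfr_1y_1\dots\Qfr_My_M.\,\psi$. Each atom of $\psi$ has at most one variable, or has exactly the variables $\bar x$, or its last quantified variable is existential.

\head{The triguarded fragment.}
\TGF{} contains all literals and is closed under $\wedge$ and $\vee$. It contains $\forall\bar y.(\alpha\to\psi)$ and $\exists\bar y.(\alpha\wedge\psi)$ whenever $\psi\in\TGF$ and the atom $\alpha$ contains $\bar y$ and all free variables of $\psi$. It also contains $\Qfr y.\,\psi$ whenever $\psi\in\TGF$ has at most two free variables. It includes equality-free \GF.

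\head{The adjacent fragment.}
The sets $\AF^{[k]}$ are the least sets closed under $\wedge$ and $\vee$ with two further properties. First, $\AF^{[k]}$ contains the literals with arguments $(x_1\cdots x_k)\circ f$, for a walk $f$. Second, if $\psi\in\AF^{[k+1]}$ and $\ell\ge k$, then $\Qfr x_{k+1}.\,\psi\in\AF^{[\ell]}$. The sentences of \AF{} are the members of $\AF^{[0]}$. They include the fluted sentences.

\section{The fragment \MGA}\label{s:mga}

Every relation symbol now has a \emph{kind}: plain, guard or linear. The symbols $E_1,\dots,E_d$ are plain and binary. We consider only structures in which they are nested equivalences.

\head{Views.}
A view records which sets of variables a subformula may talk about. Formally, a \emph{view} on a finite set $X$ of variables declares some subsets of $X$ \emph{visible} and some of the visible sets \emph{open}. All visible sets with at most two elements must be open, all sets with at most one element must be open, and subsets of open sets must be open.

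A view is \emph{full} if $X$ is open. It is \emph{uniform} if at most one visible set has more than one element. A view $V'$ on $X\cup\{y\}$, where $y\notin X$, \emph{extends} a view $V$ on $X$ if each subset of $X$ that is visible (open) in $V'$ is visible (open) in $V$. The extension is \emph{bare} if $\{y\}$ is the only visible set containing $y$.

\head{Definition of \MGA.}
We define two notions by simultaneous induction. The following formulas are \emph{legal in a view} $V$ on $X$:
\begin{enumerate}[label=(V\arabic*),nosep]
\item a literal whose set of variables is open, or a plain literal whose set of variables is visible;
\item a conjunction or disjunction of formulas legal in $V$;
\item $\exists y.\,\psi$, if $\psi$ is legal in an extension of $V$ by $y$;
\item $\forall y.\,\psi$, if $\psi$ is legal in a bare extension of $V$ by $y$;
\item $\forall\bar y.\,\psi$, if its set $Y$ of free variables is a subset of $X$ with $|Y|\le1$, and $\psi$ is legal in a uniform view on $Y\cup\bar y$;
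\item $\forall\bar y.(\alpha\to\psi)$, if $\alpha$ is an atom with a guard symbol, $\bar y\subseteq\var(\alpha)$, the set $\var(\alpha)\setminus\bar y$ is visible, and $\psi$ is legal in the full view on $\var(\alpha)$;
\item a formula legal along a tuple that enumerates a non-empty open set.
\end{enumerate}
\smallskip
The following formulas are \emph{legal along} a non-empty tuple $\bar x$ of distinct variables:
\begin{enumerate}[label=(A\arabic*),nosep]
\item a linear literal with arguments $\bar x\circ f$, for a walk $f$;
\item a conjunction or disjunction of formulas legal along $\bar x$;
\item $\Qfr y.\,\psi$, if $\psi$ is legal along $\bar xy$;
\item a formula legal along a non-empty factor of $\bar x$ or of its reversal;
\item if $|\bar x|\le2$, a formula legal in the full view on $\bar x$.
\end{enumerate}
\smallskip
The fragment \MGA{} consists of the sentences legal in the view on $\emptyset$. A sentence is \emph{linear-free} if it has no linear symbols and can be derived without (V7).

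For example, let $\mathsf{rivals}$ be plain, $\mathsf{lends}$ a guard and $\mathsf{chain}$ linear. The sentence
\begin{align*}
\forall x,y,z.\ &\mathsf{rivals}(x,y,z)\to\exists u.\ \mathsf{trusts}(x,u)\wedge\mathsf{trusts}(y,u)\wedge\mathsf{trusts}(z,u)\\
&\wedge\forall v.\,\Big[\mathsf{lends}(u,x,v)\to\neg\mathsf{rivals}(u,x,v)\wedge\forall w.\,\big(\mathsf{trusts}(v,w)\to\mathsf{chain}(x,v,w)\big)\Big]
\end{align*}
is in \MGA{} and in none of the three fragments. Its quantifiers are introduced, from the outside in, by (V5), (V3), (V6), and (A3) along $(x,v)$.

\begin{proposition}\label{p:contain}
A sentence of \K{} (respectively \TGF, \AF) belongs to \MGA{} whenever all its symbols of arity at least three are plain (respectively guards, linear).
\end{proposition}

\begin{proof}
For \K, apply (V5) to $\forall\bar x$ with the set $\bar x$ visible. Then apply (V4) to each universal $y_i$ and (V3) to each existential $y_i$. Keep the old visible sets, and in (V3) make every set containing $y_i$ visible. Each atom is then legal by (V1).

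For \TGF, we show by induction that a formula is legal in every view in which its set of free variables is open. For an existential quantifier, use (V3) and open the set of free variables of its scope. For a guarded universal quantifier with a guard symbol, use (V6). Any other non-vacuous universal quantifier has a scope with at most two free variables, and (V5) applies. Vacuous ones are covered by (V4).

For \AF, the members of $\AF^{[k]}$, $k\ge1$, are legal along $x_1\cdots x_k$ by (A1)--(A4). Literals of arity at most two are handled by (A4), (A5) and (V1). A subsentence $\Qfr x_1.\,\psi$ is legal in every view by (V3) or (V4) together with (V7), and hence along every tuple by (A4) and (A5).
\end{proof}

\section{Annotating a model}\label{s:annot}

Until the end of Section~\ref{s:correct}, we fix a sentence $\phi\in\MGA$, a shortest derivation of its legality, and a model $\fA\models\phi$. We discard the symbols that do not occur in $\phi$. Let $m\ge2$ bound the number of variables of $\phi$ and the arities of its symbols.

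\subsection{Names and types of words}

We first expand $\fA$ by the following relations.
\begin{itemize}[nosep]
\item For each subformula $\chi$ introduced by (V5) or (V6), a plain symbol $P_\chi$ names the relation that $\chi$ defines on its free variables.
\item For each judgement ``$\chi$ is legal along $\bar x$'' in the derivation, a linear symbol $P_{\chi,\bar x}$ names the relation that $\chi$ defines on $\bar x$.
\item For $2\le j\le m$, a linear symbol $\Pal_j$ names the set of palindromes of length $j$.
\end{itemize}
All linear symbols mentioned so far have \emph{rank} $\infty$. We now add symbols of finite rank.

For a word $w$ of length $\ell$ over the domain of a structure, let $\tp_r(w)$ be the set of pairs $(R,f)$ such that $R$ is a linear symbol of rank at least $r$, $f$ is a walk on $[\ell]$, and $R(w\circ f)$ is true. A larger $r$ gives less information. Since walks compose, $\tp_r(w)$ determines $\tp_r(w\circ g)$ for every walk $g$. In particular it determines the types of the factors of $w$ and of its reversal.

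For $j=m-1,\dots,1$, in this order, and for $u\in A^j$, put
\[\kappa_j(u)=\{\tp_{j+1}(ua): a\in A\}.\]
For each of the finitely many values of $\kappa_j$, add a linear symbol of arity $j$ and rank $j$ that holds of exactly the words with this value. The definition is not circular, since $\tp_{j+1}$ mentions only symbols added earlier. From now on $\fA$ is the fully expanded structure. The new symbols give at once the following lemma.

\begin{lemma}\label{l:switch}
Let $1\le j<m$ and $u,u'\in A^j$ with $\tp_j(u)=\tp_j(u')$. Then for every $a\in A$ there is $a'\in A$ with $\tp_{j+1}(ua)=\tp_{j+1}(u'a')$. By reversal, the same holds for extensions to the left.
\end{lemma}

If $\phi$ is linear-free, we add no linear symbols at all, and everything said below about words can be ignored.

\subsection{The finite domain}

The \emph{$1$-type} of $a\in A$ is the set of atoms, in one variable and the constants, that are true of $a$. The \emph{classes of level $i$} are the $E_i$-classes for $i\le d$, and the whole domain for $i=d+1$. The \emph{profile} of a class of level $1$ is the set of $1$-types of its elements. The profile of a class of level $i+1$ states, for each profile of level $i$, how many subclasses of level $i$ have it, counting up to $m+1$.

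Let $L>m$ be a parameter. For each profile $p$ realised in $\fA$ we build a set $B_p$ with nested partitions, and say that $B_p$ \emph{carries} $p$. If $p$ has level $1$, then $B_p$ has $L$ elements for each $1$-type in $p$. Otherwise $B_p$ is a disjoint union of copies of the sets $B_{p'}$. We take exactly $k$ copies if $p$ assigns to $p'$ a count $k\le m$, and $L$ copies if the count is $m+1$. The elements of $B_p$, for the profile $p$ of the whole of $A$, are called \emph{unnamed}. The domain $B$ consists of the unnamed elements and the constant symbols, each interpreted by itself.

We still have to place the constants in classes. The $1$-types record the atoms $E_i(x,c)$, so no other class of level $i$ has the profile of the class of $c^{\fA}$. By downward induction on $i$, exactly one class of $B$ carries this profile, and these classes form a chain. We put $c$ in them.

The \emph{support} of a word or of a ground atom over $B$ is the set of unnamed elements occurring in it. We write $\supp\,w$ for the support of $w$. The following atoms are \emph{fixed} from the start. Atoms with empty support get their values from $\fA$. Atoms with support $\{b\}$ get their values from the $1$-type of $b$. The $E_i$-atoms get their values from the partitions. By the previous paragraph, these assignments are consistent.

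Two unnamed elements are \emph{twins} if they have the same $1$-type and lie in the same class of level $1$. Each unnamed element has $L$ twins, including itself.

Let $S$ be a set of unnamed elements. A map $h\colon S\cup\Cons\to A$ is \emph{faithful on $S$} if:
\begin{itemize}[nosep]
\item $h(c)=c^{\fA}$ for each constant $c$, and each $b\in S$ has the $1$-type of $h(b)$;
\item at every level, the class of each $b\in S$ carries the profile of the class of $h(b)$;
\item $E_i(b,b')$ holds iff $E_i(h(b),h(b'))$ holds, for all $i$ and all $b,b'\in S\cup\Cons$.
\end{itemize}
We do not ask $h$ to be injective. We say that $h$ \emph{preserves} an atom $R(\bar b)$ if $R(\bar b)$ has the same truth value as $R(h(\bar b))$ has in $\fA$. A faithful map preserves all fixed atoms with support in $S$.

\begin{lemma}\label{l:bf}
Let $h$ be faithful on $S$, where $|S|\le m$.
\begin{enumerate}[label=(\roman*),nosep]
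\item For each unnamed $b\notin S$ there is $a\in A$ such that $h\cup\{b\mapsto a\}$ is faithful.
\item For each $a\in A$ there is an unnamed $b\notin S$ such that $h\cup\{b\mapsto a\}$ is faithful.
\end{enumerate}
In particular, there is a faithful map on every set of at most $m$ unnamed elements.
\end{lemma}

\begin{proof}
(i) Let $i$ be the least level at which the class $C$ of $b$ meets $S\cup\Cons$, or $i=d+1$ if there is no such level. Let $C'$ be the class of $\fA$ that corresponds to $C$ under $h$. It has the profile carried by $C$. If $i=1$, choose $a\in C'$ with the $1$-type of $b$.

If $i>1$, let $p$ be the profile carried by the class of $b$ of level $i-1$. Call a class \emph{used} if it meets the domain or the image of $h$. Then $h$ induces a bijection between the used subclasses of $C$ and of $C'$ with profile $p$. If the count of $p$ is at most $m$, then $C$ and $C'$ have equally many subclasses with profile $p$, and the one containing $b$ is unused. If the count is $m+1$, then none of these subclasses contains a constant, so at most $m$ of them are used. In both cases $C'$ has an unused subclass with profile $p$. Inside it we descend through subclasses with the profiles carried by the classes of $b$, and choose $a$ with the $1$-type of $b$.

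(ii) is symmetric. Since $L>m$, an unused subclass, and finally an element outside $S$, is available.
\end{proof}

\section{Small-model construction}\label{s:model}

We now give truth values to the remaining atoms over $B$, and so obtain a structure $\fB$.

\subsection{Cells and their labels}

We partition the atoms that are not fixed into \emph{cells}. A \emph{label} of a cell is an assignment of truth values to its atoms. Each cell has a \emph{boundary}, a set of atoms outside the cell, and the values on the boundary determine which labels are \emph{admissible}. The cells are listed below in the order in which they will be labelled.

\smallskip\noindent
\emph{Pair cells.} For $|S|=2$, the pair cell of $S$ consists of all non-fixed atoms with support $S$.

\smallskip\noindent
\emph{Plain cells.} For $3\le|S|\le m$, the plain cell of $S$ consists of all plain atoms with support $S$.

\smallskip\noindent
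In both cases the boundary consists of the fixed atoms with support in $S$. A label is admissible if some map faithful on $S$ preserves all atoms of the cell.

\smallskip\noindent
\emph{Linear cells, by increasing length.} Let $w$ be a primitive word of length $\ell\le m$ with $|\supp\,w|\ge3$. Its cell consists of the atoms $R(w\circ f)$, with $R$ linear and $f$ a surjective walk. We call $\ell$ the \emph{length} of the cell. The boundary consists of the atoms $R(w\circ f)$, with $R$ linear of rank at least $\ell-1$ and $f$ a walk that is not surjective. A label is admissible if $\tp_{\ell-1}(w)=\tp_{\ell-1}(u)$ for some $u\in A^\ell$. The reversal of $w$ gives the same cell, boundary and admissible labels.

\smallskip\noindent
\emph{Guard cells, by increasing support.} For $3\le|S|\le m$, the guard cell of $S$ consists of all atoms with a guard symbol and support $S$. Its boundary consists of all other atoms with support in $S$. A label is admissible if it makes all atoms of the cell false, or if some map faithful on $S$ preserves all atoms with support in $S$.

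\smallskip
By Fact~\ref{f:words}(i), every atom that is not fixed lies in exactly one cell. Each boundary atom is fixed or lies in an earlier cell, and its support is contained in that of the cell. For linear cells, note that a non-surjective walk stays within a proper factor of $w$.

A \emph{pattern} for a word $w$ of length $\ell$ over $B$ is a word $u\in A^\ell$ with $\tp_{\ell-1}(u)=\tp_{\ell-1}(w)$.

\begin{lemma}\label{l:pattern}
Let $2\le\ell\le m$. Suppose that all pair cells, and all linear cells of length at most $\ell$, have admissible labels. Then every non-empty word over $B$ of length at most $\ell$ has a pattern. Moreover, every palindrome of length $j$, with $2\le j\le\ell$, satisfies $\Pal_j$.
\end{lemma}

\begin{proof}
If $|\supp\,w|\le2$, then some faithful $h$ preserves all atoms with support in $\supp\,w$, and $h(w)$ is a pattern. Otherwise $w=v\circ g$ with $v$ primitive and $|v|\le|w|$. By admissibility $v$ has a pattern $u$, and then $u\circ g$ is a pattern for $w$.

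A palindrome of length $j$ is $v\circ g$, where $v$ is its first half and $g(i)=g(j+1-i)$ for all $i$. If $u$ is a pattern for $v$, then $u\circ g$ is a palindrome as well. Hence $\Pal_j(v\circ g)$ is true.
\end{proof}

\begin{lemma}\label{l:induce}
Consider the linear cell of a primitive word $w$ of length $\ell$. Suppose that its boundary has been given values under which each palindromic factor of $w$ of length $j\ge2$ satisfies $\Pal_j$. Let $u\in A^\ell$ be such that each boundary atom $R(w\circ f)$ has the value of $R(u\circ f)$. Then giving each atom $R(w\circ f)$ of the cell the value of $R(u\circ f)$ defines an admissible label.
\end{lemma}

\begin{proof}
We need only check that the label is well defined. The palindromic factors of $w$ are proper, so their $\Pal$-atoms lie in the boundary. Hence $u$ has palindromes at the same positions. By Fact~\ref{f:words}(ii), $w\circ f=w\circ g$ implies $u\circ f=u\circ g$ for surjective walks $f,g$.
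\end{proof}

\begin{lemma}\label{l:exists}
If all earlier cells have admissible labels, then a cell has an admissible label.
\end{lemma}

\begin{proof}
For pair cells and plain cells, copy the label from $\fA$ along a faithful map, which exists by Lemma~\ref{l:bf}. For guard cells, make all atoms false.

Consider the linear cell of a word $bvb'$ of length $\ell\ge3$, where $b$ and $b'$ are letters. By Lemma~\ref{l:pattern}, $v$ has a pattern $u$ and $vb'$ has a pattern $u_1a_1$. Then $\tp_{\ell-2}(u_1)=\tp_{\ell-2}(v)=\tp_{\ell-2}(u)$. By Lemma~\ref{l:switch}, there is $a'\in A$ with
\[\tp_{\ell-1}(ua')=\tp_{\ell-1}(u_1a_1)=\tp_{\ell-1}(vb').\]
Symmetrically, there is $a\in A$ with $\tp_{\ell-1}(au)=\tp_{\ell-1}(bv)$. A non-surjective walk on $[\ell]$ misses the first or the last position. Hence $aua'$ agrees with $bvb'$ on the whole boundary. By Lemma~\ref{l:pattern} the palindromic factors satisfy their $\Pal$-atoms, so Lemma~\ref{l:induce} applies.
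\end{proof}

\subsection{Providing the witnesses}

Suppose that all cells have admissible labels. Let $S$ be a set of at most $m$ unnamed elements, and let $b\notin S$ be unnamed. A \emph{plan for $b$ over $S$} proposes labels for some cells whose support contains $b$ and lies in $S\cup\{b\}$. We call an atom \emph{known} if it is fixed, has support in $S$, or belongs to a planned cell. In the last case we give it its proposed value. We require that the boundary of each planned cell consist of known atoms, and that the proposed label be admissible for their values.

If $b'\notin S$ is a twin of $b$, then renaming $b$ to $b'$ gives a plan for $b'$ over $S$. We say that $b'$ \emph{carries out} the plan if the cells of the renamed plan actually have the proposed labels.

Let $D\ge m+|\Cons|$ bound the number of atoms over $m+1$ unnamed elements and the constants. Let $\pi$ be the total number of $1$-types and profiles realised in $\fA$.

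\begin{lemma}\label{l:ext}
For some $L\le(2^D\pi(d+1))^{O(1)}$, the cells can be labelled admissibly so that every plan for an element $b$ over a set $S$ is carried out by a twin of $b$ outside $S$.
\end{lemma}

\begin{proof}
Go through the cells in order, and choose each label uniformly among those admissible for the current boundary, using independent randomness for different cells. By Lemma~\ref{l:exists} the process never gets stuck.

Fix $S$ and $b$, and condition on the labels of the cells with support in $S$. This determines the set of plans for $b$ over $S$, and there are at most $3^D$ of them. Fix one plan and a twin $b'\notin S$. Suppose that the earlier cells of the renamed plan have received their proposed labels. Then the next one, say with $k$ atoms, receives its proposed label with probability at least $2^{-k}$. So $b'$ carries out the plan with probability at least $2^{-D}$.

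This event depends only on the conditioned labels and on the randomness of the cells whose support contains $b'$ and lies in $S\cup\{b'\}$. For different twins these sets of cells are disjoint, so the events are independent. There are at least $L-m$ twins outside $S$. Hence the probability that the conclusion fails is at most
\[(|B|+1)^{m+1}\cdot3^D\cdot(1-2^{-D})^{L-m}.\]
Since $|B|\le D+(\pi L)^{d+1}$, this is less than $1$ for some $L$ of the stated size.
\end{proof}

We fix such a labelling, and let $\fB$ be the resulting structure. By Lemma~\ref{l:pattern}, every non-empty word of length at most $m$ has a pattern. The next lemma shows that words can be extended in $\fB$ in every way in which their patterns can be extended in $\fA$.

\begin{lemma}\label{l:wordext}
Let $w\in B^\ell$ and $u\in A^\ell$, where $1\le\ell<m$ and $\tp_\ell(w)=\tp_\ell(u)$. Then for every $a\in A$ there is $b\in B$ with $\tp_{\ell+1}(wb)=\tp_{\ell+1}(ua)$.
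\end{lemma}

\begin{proof}
Fix a set $S\supseteq\supp\,w$ of at most $m$ unnamed elements. By Lemma~\ref{l:ext} it suffices to prove the following.
\begin{quote}
There are an unnamed $b\notin S$ and a plan for $b$ over $S$, with no linear cell longer than $\ell+1$, such that all atoms relevant to $\tp_{\ell+1}(wb)$ are known and their values give $\tp_{\ell+1}(wb)=\tp_{\ell+1}(ua)$.
\end{quote}
We use induction on $\ell$. By Lemma~\ref{l:switch}, we may replace $u$ by any word with the same $\tp_\ell$, changing $a$ accordingly. The case distinction below does not depend on which unnamed $b\notin S$ is eventually chosen.

\smallskip\noindent
\emph{Case 1: $|\supp\,w|\le1$.} Let $h$ be faithful on $\supp\,w$. We may assume that $u=h(w)$. By Lemma~\ref{l:bf}(ii), there is $b$ such that $h'=h\cup\{b\mapsto a\}$ is faithful. Passing to a twin, we may assume that $b\notin S$. If $\supp\,w=\{s\}$, we plan the pair cell of $\{s,b\}$ and copy its label along $h'$. Otherwise the plan is empty. In both cases $h'$ preserves all atoms over the letters of $wb$.

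\smallskip\noindent
\emph{Case 2: $|\supp\,w|\ge2$ and $wb$ is not primitive.} Consider a surjective walk producing $wb$ from a shorter word. It visits the position holding $b$ only in its last step, and all other positions before that. So this position is an end of the shorter word. Up to reversal, we therefore have $wb=(vb)\circ g'$ and $w=v\circ g$, where $|v|<\ell$ and $g$ is the restriction of the walk $g'$ to $[\ell]$.

Let $u_1$ be a pattern for $v$. We may assume that $u=u_1\circ g$. The induction hypothesis for $v$, $u_1$ and $a$ gives a plan with $\tp_{|v|+1}(vb)=\tp_{|v|+1}(u_1a)$. Composing with $g'$ yields $\tp_{\ell+1}(wb)=\tp_{\ell+1}(ua)$.

\smallskip\noindent
\emph{Case 3: $|\supp\,w|\ge2$ and $wb$ is primitive.} We may assume that $u$ is a pattern for $w$. Let $v$ and $u_1$ be $w$ and $u$ without their first letters. Then $\tp_{\ell-1}(v)=\tp_{\ell-1}(u_1)$. The induction hypothesis gives a plan with $\tp_\ell(vb)=\tp_\ell(u_1a)$, and this plan does not include the cell of $wb$.

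Each boundary atom of that cell comes from a walk within $w$ or within $vb$, and has rank at least $\ell$. So it is known, and it agrees with $ua$. As $b$ occurs only once in $wb$, all palindromic factors of length at least two lie within $w$, and they satisfy their $\Pal$-atoms by Lemma~\ref{l:pattern}. By Lemma~\ref{l:induce}, we can add the cell of $wb$ to the plan with the label copied from $ua$.
\end{proof}

\section{Correspondence of evaluations}\label{s:correct}

We show that $\fB\models\phi$ by following the evaluation of $\phi$ in $\fB$ and imitating it in $\fA$. The two sides need to agree only on what the current view can see.

Let $V$ be a view on $X$ and let $f\colon X\to B$ be an assignment. For $Z\subseteq X$, write $S_Z$ for the set of unnamed elements in $f(Z)$. A map $h$ \emph{represents $f$ in $V$} if:
\begin{itemize}[nosep]
\item $h$ is faithful on $S_X$;
\item for each open $Z$, it preserves all atoms whose support is contained in $S_Z$;
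\item for each visible $Z$, it preserves all plain atoms whose support equals $S_Z$.
\end{itemize}

\begin{claim}\label{c:corr}
The following hold for all judgements in the derivation of $\phi$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\chi$ is legal in $V$, $h$ represents $f$ in $V$, and $\fA,h\circ f\models\chi$, then $\fB,f\models\chi$.
\item If $\chi$ is legal along $\bar x$ and $\fB\models P_{\chi,\bar x}(w)$, then $\fB\models\chi(w)$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the derivation.

\smallskip\noindent
\emph{(V1), (V2).} The atom of a legal literal is preserved by $h$. The Boolean cases are immediate.

\smallskip\noindent
\emph{(V3).} Let $\chi=\exists y.\,\psi$, with $\psi$ legal in the extension $V'$, and let $a$ be a witness in $\fA$. By Lemma~\ref{l:bf}(ii), there is $b\notin S_X$ such that $h'=h\cup\{b\mapsto a\}$ is faithful. Extend $f$ by $y\mapsto b$. We plan the following cells, copying each label from $\fA$ along $h'$:
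\begin{itemize}[nosep]
\item for each visible $Z\ni y$ with $|S_Z|\ge2$, the pair cell or plain cell of $S_Z$;
\item for each open $Z\ni y$, all cells whose support contains $b$ and lies in $S_Z$.
\end{itemize}
The boundaries of cells of the first sort consist of fixed atoms. Consider a boundary atom of a cell of the second sort that is neither fixed nor planned. Its support lies in $S_{Z\setminus\{y\}}$, and $Z\setminus\{y\}$ is open in $V$, so $h$ preserves it. Thus all boundary atoms are known and preserved by $h'$. The labels are therefore admissible, as witnessed by $h'$, or by $h'(w)$ for the linear cell of a word $w$. So we have a plan over $S_X$.

By Lemma~\ref{l:ext}, after replacing $b$ by a twin we may assume that $b$ carries it out. Then $h'$ represents the extended assignment in $V'$, and the induction hypothesis gives $\psi$.

\smallskip\noindent
\emph{(V4).} Let $y$ be assigned any $b\in B$. If $b\in S_X\cup\Cons$, keep $h$. Otherwise extend $h$ to $b$ by Lemma~\ref{l:bf}(i). As the extension of the view is bare, the resulting map represents the new assignment. The formula $\psi$ holds in $\fA$ for every value of $y$, so the induction hypothesis applies.

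\smallskip\noindent
\emph{(V5).} Let $\chi=\forall\bar y.\,\psi$. The atom $P_\chi(f(Y))$ is fixed, so $h$ preserves it and it is true in $\fB$. Extend $f|_Y$ arbitrarily to an assignment $f'$ on $Y\cup\bar y$. Suppose that the uniform view has a visible set $Z$ for which $f'(Z)$ has at least two unnamed elements. Then we start from a faithful map witnessing the admissibility of the pair cell or plain cell of these elements. Otherwise we start from the map that is faithful on $\emptyset$.

By Lemma~\ref{l:bf}(i), this map extends to a faithful map $h'$ covering all values of $f'$. Then $h'$ represents $f'$ in the uniform view. It also preserves $P_\chi(f(Y))$. Hence $\fA,h'\circ f'\models\chi$, and so $\fA,h'\circ f'\models\psi$. Now apply the induction hypothesis.

\smallskip\noindent
\emph{(V6).} Let $\chi=\forall\bar y.(\alpha\to\psi)$, with free variables $\bar z$. The set $\bar z$ is visible and $P_\chi$ is plain, so $P_\chi(f(\bar z))$ is true in $\fB$. Let $f'$ extend $f|_{\bar z}$ to $\var(\alpha)$ and make $\alpha$ true. Let $S$ be the support of this ground atom.

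Some map $h'$ faithful on $S$ preserves all atoms with support in $S$. For $|S|\le1$ any faithful map will do. For $|S|=2$ we use the admissibility of the pair cell. For $|S|\ge3$ we use the admissibility of the guard cell, which contains a true atom. So $h'$ represents $f'$ in the full view, and it preserves both $\alpha$ and $P_\chi(f(\bar z))$. Hence $\fA,h'\circ f'\models\psi$, and the induction hypothesis applies.

\smallskip\noindent
\emph{(V7).} The tuple $\bar x$ is open, so $h$ preserves $P_{\chi,\bar x}(f(\bar x))$. Apply part (ii) of the induction hypothesis.

\smallskip
In the remaining cases, let $u$ be a pattern for $w$. The names have rank $\infty$, so $\fA\models\chi(u)$.

\smallskip\noindent
\emph{(A1), (A2), (A4).} In (A1) the literal has the same value at $w$ as at $u$. In (A2) and (A4), the names of the premises needed for $\chi$ hold at $u$, or at the relevant factor of $u$ or of its reversal. They therefore hold at the corresponding words over $B$, and the induction hypothesis applies.

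\smallskip\noindent
\emph{(A3).} Suppose that $\chi=\exists y.\,\psi$, and let $a$ be a witness for $u$. Lemma~\ref{l:wordext} gives $b$ such that $P_{\psi,\bar xy}(wb)$ is true in $\fB$. Suppose next that $\chi=\forall y.\,\psi$, and let $b\in B$. A pattern $u'a'$ for $wb$ satisfies $P_{\chi,\bar x}(u')$, and hence $P_{\psi,\bar xy}(u'a')$. So $P_{\psi,\bar xy}(wb)$ is true in $\fB$. In both cases we conclude by the induction hypothesis.

\smallskip\noindent
\emph{(A5).} Here $|\supp\,w|\le2$, so some faithful $h$ preserves all atoms with support in $\supp\,w$. It represents the assignment $\bar x\mapsto w$ in the full view, and it preserves $P_{\chi,\bar x}(w)$. Apply part (i) of the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Claim~\ref{c:corr}(i), for the view on $\emptyset$, gives $\fB\models\phi$. By construction, the $E_i$ are nested equivalences in $\fB$.

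We have $m,d=O(|\phi|)$. Each of the $m-1$ rounds that add symbols of finite rank increases the size of the signature by a bounded number of exponentials. The same holds for the number of profiles at each of the $d+1$ levels. So $D$, $\pi$, $L$ and $|B|$ are all at most $\tower(O(|\phi|))$. Searching through all structures up to this size decides satisfiability in \textsc{Tower}. The matching lower bound holds already for the fluted fragment \cite{PST19}.

Now let $\phi$ be linear-free and $d=0$. Then $\pi\le2^D+1$, so $|B|=2^{O(D)}$. The signature has $O(|\phi|)$ symbols, and $D=2^{O(|\phi|\cdot\log|\phi|)}$. If arities are bounded by a constant, then so are the arities of the names, and $D$ is polynomial in $|\phi|$. Guessing and checking a model gives the two upper bounds. The lower bounds hold for \TGF{} with constants \cite{RS18} and for two-variable logic \cite{Fur83}, respectively.
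\end{proof}

\section{The restrictions cannot be dropped}\label{s:undec}

Equality cannot be added to \MGA, since the G\"odel class with equality is undecidable \cite{Gol84}. We now show that no two of the three kinds can be merged. Item (iv) concerns the unary negation fragment \cite{StC13} and explains the form of the result in the next section.

\begin{proposition}\label{p:undec}
Satisfiability is undecidable for conjunctions of:
\begin{enumerate}[label=(\roman*),nosep]
\item a \K-sentence and a guarded sentence;
\item a fluted sentence and a guarded sentence;
\item a fluted sentence and a \DK-sentence;
\item a two-variable sentence and a unary negation sentence.
\end{enumerate}
In (i)--(iii), one ternary symbol, one binary symbol and unary symbols suffice. In (iv) the ternary symbol is not needed.
\end{proposition}

\begin{proof}
We reduce from the problem of tiling $\mathbb N^2$ \cite{Ber66}. We use unary symbols for the tiles and for nine colours, identified with $\mathbb Z_3^2$, and one binary symbol $R$. Write $H(x,y)$, $W(x,y)$ and $G(x,y)$ for the conjunction of $R(x,y)$ with the statement that the colour of $y$ is that of $x$ plus $(1,0)$, $(0,1)$ and $(1,1)$, respectively.

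Let $\delta$ say that each element has exactly one tile and one colour, that it has an $H$-successor and a $W$-successor, and that all such successors have matching tiles. This can be written with two variables, in \GF, and in \DK. Let
\[\psi(x,y,z)=\big[H(x,y)\wedge W(y,z)\to G(x,z)\big]\wedge\big[W(x,y)\wedge G(x,z)\to H(y,z)\big].\]
A tiling gives a model of $\delta\wedge\forall x,y,z.\,\psi$ on $\mathbb N^2$, with $R$ the union of the horizontal, vertical and diagonal successor relations. Conversely, take a model. Choose an $H$-path $p_{0,0},p_{1,0},\dots$, and let $p_{i,j+1}$ be a $W$-successor of $p_{i,j}$. If $H(p_{i,j},p_{i+1,j})$, then $\psi$ gives first $G(p_{i,j},p_{i+1,j+1})$ and then $H(p_{i,j+1},p_{i+1,j+1})$. So the tiles of the $p_{i,j}$ form a tiling.

It remains to express $\forall x,y,z.\,\psi$. For (i) and (ii), use $\forall x,y,z.\,T(x,y,z)$ and the guarded sentence $\forall x,y,z.(T(x,y,z)\to\psi)$.

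For (iii), use the fluted sentence $\forall x,y,z.(T(x,y,z)\leftrightarrow R(y,z))$. In $\psi$, replace each atom $R(u,v)$ by $T(t,u,v)$, where $t$ is the remaining variable. The universal closure of the result is in \K.

For (iv), say with two variables that $R(x,y)\vee R(y,x)$ holds whenever the colour of $y$ is that of $x$ plus $(1,0)$ or $(1,1)$. Then forbid the patterns $H(x,y)\wedge W(y,z)\wedge R(z,x)$ and $W(x,y)\wedge G(x,z)\wedge R(z,y)$. Together these imply $\forall x,y,z.\,\psi$. They hold in the grid model once we add $R(y,x)$ for each such pair that lacks $R(x,y)$. This addition does not change $H$, $W$ or $G$.
\end{proof}

Corollary~\ref{c:share} follows from Theorem~\ref{t:main} and Propositions~\ref{p:contain} and~\ref{p:undec}.

\section{An application: adding guarded negation and equality}\label{s:appl}

Some decidable fragments allow equality and cyclic patterns of atoms. The main examples are the guarded negation fragment \cite{BCS15}, which contains the unary negation fragment, and the clique-guarded fragment \cite{HO03}. By Proposition~\ref{p:undec}(iv), they cannot in general share a binary symbol with \MGA. They can, however, be given relations of their own, and read the relations of \MGA{} on the tuples that these cover.

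In this section there are no constants and $d=0$. We add a set of \emph{sparse} symbols of positive arity, which do not occur in formulas of \MGA. A \emph{link} is a sentence $\forall\bar x.(U(\bar x)\to\chi)$, where $U$ is sparse and $\chi$ is legal in the full view on $\bar x$. Two links, to an atom and to its negation, let a sparse sentence test that atom on any tuple it guards.

\begin{theorem}\label{t:layer}
Let $\theta$ be a guarded negation sentence or a clique-guarded sentence over the sparse symbols, possibly with equality. Let $\phi\in\MGA$, and let $\Lambda$ be a finite conjunction of links. If $\theta\wedge\Lambda\wedge\phi$ is satisfiable, then it has a finite model. Hence satisfiability of such sentences is decidable.
\end{theorem}

\begin{proof}
Both fragments contain the guarded sentences, are closed under conjunction, and have the finite model property \cite{BCS15,HO03}. Their sentences also remain true when a structure is replaced by a disjoint union of copies of itself. We use nothing else about them.

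Let $\fM$ be a model, and let $\fA$ be its reduct without the sparse symbols. Annotate $\fA$ as in Section~\ref{s:annot}, for $\phi$ and for the formulas $\chi$ in the links. Give each such $\chi$ a plain name $P_\chi(\bar x)$ as well. Let $k\ge1$ bound the sparse arities, and take $m\ge k$.

For each equality-free atomic type $t$ of a tuple of length $1,\dots,k$ in $\fA$, take a new symbol $T_t$. If $\bar a$ has type $t$ and $\rho$ maps positions to positions of $\bar a$, write $t\circ\rho$ for the type of $\bar a\circ\rho$. Let $\gamma$ be the guarded sentence stating:
\begin{enumerate}[label=(\alph*),nosep]
\item every element satisfies some unary $T_t$, and every unary $T_t$ is non-empty;
\item every tuple in a sparse relation $U$ satisfies $T_t$ for the type $t$ of some $U$-tuple of $\fM$;
\item $T_t(\bar x)\to T_{t\circ\rho}(\bar x\circ\rho)$, for all $t$ and all $\rho$ of length $1,\dots,k$;
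\item no tuple satisfies two different $T_t$.
\end{enumerate}
The structure $\fM$ expands to a model of $\theta\wedge\gamma$, so this sentence has a finite model $\fN$. Let $B$ be the disjoint union of $L$ copies of $\fN$. The sparse relations on $B$ then satisfy $\theta$.

Call a set \emph{covered} if it is the set of entries of a tuple in some $T_t$. By (a) and (c), singletons are covered, and so are the non-empty subsets of covered sets. By (c) and (d), an enumeration of a covered set $S$ satisfies exactly one $T_t$. Choose a map $h_S$ sending this enumeration to a tuple of type $t$ in $\fA$, and copy all atoms with support in $S$ along $h_S$. By (c) and (d) again, these assignments agree with each other. They give admissible labels to all cells with covered support, and the boundaries of those cells have covered or empty support.

Label the remaining cells at random, as in Section~\ref{s:model}. A map is now faithful if it preserves $1$-types. By (a), Lemma~\ref{l:bf} still holds, and in part (ii) we can take $b$ in a copy of $\fN$ disjoint from any given $m$ elements. For such a $b$ and a set $S$ of these elements, no subset of $S\cup\{b\}$ containing $b$ is covered, except $\{b\}$. We use as twins of $b$ its counterparts in the copies disjoint from $S$, of which there are at least $L-m$. As $|B|=L\cdot|N|$, the proof of Lemma~\ref{l:ext} works for plans for such $b$ once $L$ is large. Lemma~\ref{l:wordext} and Claim~\ref{c:corr} need no other plans, so $\fB\models\phi$.

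Finally, consider a link and a tuple $w$ in $U$, with set of entries $S$. By (b), (c) and (d), $h_S(w)$ has the type of a $U$-tuple of $\fM$. So $\fA\models P_\chi(h_S(w))$. The map $h_S$ represents $\bar x\mapsto w$ in the full view, and Claim~\ref{c:corr} gives $\fB\models\chi(w)$.

Decidability follows because both finite satisfiability and unsatisfiability are recursively enumerable.
\end{proof}

\section{Notes on related work}\label{s:notes}

\head{Random models.}
Gurevich and Shelah \cite{GS83} proved the finite model property of the G\"odel class by a random construction. Goldfarb \cite{Gol93} did the same for a solvable Skolem class, and Fiuk for \GF, \TGF{} and \K{} \cite{Fiu26a,Fiu26c}. Choosing the atoms on each set after those on its subsets, uniformly among the consistent options, is also the method of Kruckman \cite{Kru19}. Lemma~\ref{l:ext} is an argument of this kind, and it plays the part that paradoxical colourful tournaments play in \cite{FKM24}. Our plain cells correspond to the hull-types of that paper, and cases (V3) and (V4) of Claim~\ref{c:corr} are modelled on its simulation between games.

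\head{Gluing along two variables.}
The idea of leaving subformulas with two free variables unguarded comes from \TGF{} \cite{RS18} and its precursors \cite{Kaz06,BMP17}. Rules (V3) and (V5) follow the $\forall$-uniform fragment of \cite{FKM24}.

\head{The adjacent fragment.}
The sets $\kappa_j$ are a version of the connector types used in \cite{PST19,BKP} to eliminate one variable at a time. Primitive generators and predicates for palindromes are used in \cite{BKP} for the same purpose as here. We keep all the levels in one structure instead of eliminating variables, and let the precision of a pattern decrease with the length of the word. This allows linear atoms to be sampled by the same process as the other atoms, and to be read freely below guards.

\head{Equivalence relations.}
Nested equivalences have been studied for two-variable logic \cite{FKM25} and for \GF{} \cite{Fiu26b}, and a single equivalence for \K{} \cite{Fiu26c}. Describing a class by the $1$-types it realises, and counting classes up to a threshold, are standard devices in this line of work.

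\head{What we do not obtain.}
Our bounds are tight in the sense of the completeness results of Theorem~\ref{t:main}, but not for every subfragment. For \K{} with unbounded arities we get doubly exponential models, whereas \cite{FKM24} gets singly exponential ones. We have not determined the exact complexity for a fixed number of variables or of equivalences. Equality is available only in the sparse layer of Section~\ref{s:appl}. In particular, we do not address the complexity of the Generalised Ackermann class with equality, which is left open in \cite{FKM24}.

\end{document}
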